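\documentclass[10pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Sn}{\mathbb S^n}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title[Lane--Emden convexity on the sphere]{A Short Proof of Transformed Convexity for Lane--Emden Equations on Spherical Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subsetneq\Sn$, $n\ge2$, be smooth and uniformly geodesically
convex. Liang and Wang showed that the positive Dirichlet solutions of
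$-\Delta u=u^p$ issuing from $p=1$ form a connected set which reaches
$p=2n/(2n-3)$ and on which $\nabla^2(u^{-(p-1)/3})>0$. We give a short
proof of their theorem in its full form. Null directions of the Hessian
are excluded by evaluating it on one conformal vector field, and a single
a priori bound, obtained by reflection, covers the whole range of
exponents including $p=1$. No Schur complement, boundary collar estimate,
blow-up argument or Liouville theorem is used. The method also yields the
strict square-root concavity of the torsion function.
\end{abstract}

\keywords{Lane--Emden equation, strict convexity, spherical domains, moving planes, torsion function}
\subjclass[2020]{35J61, 35B45, 35B50, 53C21}
\maketitle

\section{Introduction and main results}
\label{sec:intro}

Let $\Omega$ be a smooth proper subdomain of the unit sphere
$(\Sn,g)\subset\R^{n+1}$, where $n\ge2$. We are concerned with the shape
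of the solutions of
\begin{equation}\label{eq:LE}
\begin{cases}
-\Delta u=u^p & \text{in }\Omega,\\
u>0 & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,
\end{cases}
\qquad p>1.
\end{equation}
When a negative power of $u$ has positive definite Hessian, $u$ has just
one critical point and its superlevel sets are strictly convex. The
purpose of this paper is to reach that conclusion by an elementary route.

All differential operators and integrals refer to $g$. The outward unit
normal of $\partial\Omega$ is denoted by $\nu$, and
$\II(\xi,\xi)=g(\nabla_\xi\nu,\xi)$. We assume throughout that $\Omega$ is
\emph{uniformly geodesically convex}: $\overline\Omega$ contains the
shorter great-circle arc between any two of its nonantipodal points, and
$\II$ is positive definite on $\partial\Omega$.

In Euclidean space, the model results are those of Makar-Limanov
\cite{ML} for torsion and of Brascamp and Lieb \cite{BL} for the first
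eigenfunction. They were extended through concavity maximum principles
\cite{Kor,Ken} and through constant rank theorems combined with
deformation \cite{CF,KL}. For the Lane--Emden equation in convex planar
domains, Lin \cite{Lin} treated least energy solutions, and uniqueness
among all positive solutions has just been established in
\cite{BCDT,CLPZZ}.

On the sphere, Lee and Wang \cite{LeeWang} proved that the first Dirichlet
eigenfunction is log-concave, and a sharper inequality is due to Lu, Seto
and Tuerkoen \cite{LST}. Problem \eqref{eq:LE} on $\mathbb S^2$ with
$p\le3$ was studied by Grossi, Provenzano and Raom \cite{GPR}. The work
closest to ours is that of Liang and Wang \cite{LW}, who obtained the
following theorem in every dimension.

\begin{theorem}[{\cite[Theorem~1.1]{LW}}]\label{thm:main}
Put $P=2n/(2n-3)$ and $X=C_0(\overline\Omega)$. Let
$\mathscr S\subset(1,P]\times X$ be the set of pairs $(p,u)$ such that $u$
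is a classical solution of \eqref{eq:LE}, with the induced topology.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item \emph{Exponents near one.} For some $\varepsilon_\Omega>0$ and all
$p\in(1,1+\varepsilon_\Omega)$, problem \eqref{eq:LE} has exactly one
solution $u_p$. The operator $-\Delta-pu_p^{p-1}$ has trivial kernel in
$H^1_0(\Omega)$, and $\nabla^2(u_p^{-(p-1)/3})>0$ in $\Omega$. The set
$\Gamma=\{(p,u_p):1<p<1+\varepsilon_\Omega\}$ is connected.
\item \emph{The global component.} The connected component $\mathscr K$ of
$\mathscr S$ which contains $\Gamma$ projects onto $(1,P]$, and
$\mathscr K\cap([a,P]\times X)$ is compact for each $a\in(1,P]$. Moreover,
\begin{equation}\label{eq:mainconv}
\nabla^2\bigl(u^{-(p-1)/3}\bigr)>0\quad\text{in }\Omega
\qquad\text{for all }(p,u)\in\mathscr K.
\end{equation}
\item \emph{Shape of the solutions.} If $(p,u)\in\mathscr K$, then $u$ has
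exactly one critical point, a nondegenerate strict maximum, and $\{u>t\}$
is strictly geodesically convex for $0<t<\max u$.
\end{enumerate}
\end{theorem}

The two convexity statements on which our proof rests also give the second
theorem of \cite{LW}, with its quantitative form. We refer to that paper
for the history of the spherical torsion problem. Its extension to
non-power reactions is not considered here.

\begin{theorem}[{\cite[Theorem~1.2, Corollary~1.3]{LW}}]\label{thm:torsion}
If $-\Delta u=1$ in $\Omega$ and $u=0$ on $\partial\Omega$, then
$\nabla^2\sqrt u\le-c_\Omega\,g$ in $\Omega$ for some $c_\Omega>0$.
\end{theorem}

From \cite{LW} we keep the transform and the general plan, which is to
carry convexity along a continuum of solutions. No result of that paper is
used, and the steps of the plan are simplified as follows.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.6em]
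\item The Schur-complement estimate is replaced by one identity for
$\nabla^2v(V,V)$, where $v$ is the transformed solution and $V$ is the
tangential part of a constant vector. The rank of the Hessian plays no
role. The idea of choosing the derivative of the test field freely comes
from the tensor maximum principle of Andrews \cite{And}.
\item The uniform collar estimates are replaced by a passage to the limit
at one boundary point.
\item After normalization, $p=1$ is an ordinary value of the parameter.
Reflections keep the maximum away from the boundary, as in de Figueiredo,
Lions and Nussbaum \cite{FLN}, and a linear interior estimate then bounds
all solutions with $1\le p\le P$ at once. This removes both blow-up
analyses of \cite{LW}, together with the Liouville theorems in the whole
space and in the half-space.
\item Continuation starts from a constant map, so no index has to be
computed. Uniqueness and nondegeneracy follow together from the
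sign-change argument familiar from \cite{Lin,DGP}.
\end{enumerate}
Apart from linear elliptic theory \cite{GT}, we use the Leray--Schauder
continuation theorem and the theorem of Lee and Wang. The latter is
reproved along with Theorem~\ref{thm:torsion}.

Section~\ref{sec:local} contains steps (a) and (b).
Section~\ref{sec:LE} contains steps (c) and (d) and proves
Theorem~\ref{thm:main}. Section~\ref{sec:torsion} deals with torsion and
the first eigenfunction.

\section{Strictification and propagation of convexity}
\label{sec:local}

\subsection{Covariant identities and the transformed equation}

For a smooth function $v$ on an open subset of $\Sn$, write
$A=\nabla^2v$, $F=\Delta v$ and $q=|\nabla v|^2$. We recall three standard
formulas, valid for every unit vector $e$:
\begin{align}
(\dv A)(e)&=dF(e)+(n-1)\,dv(e),\label{eq:div}\\
(\Delta A)(e,e)&=\nabla^2F(e,e)+2nA(e,e)-2F,\label{eq:simons}\\
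\tfrac12\nabla^2q(e,e)&=|Ae|^2+(\nabla_{\nabla v}A)(e,e)+q-dv(e)^2.
\label{eq:hessq}
\end{align}
Indeed, the Ricci identity for $dv$ says that the tensor $W=A+vg$ has a
totally symmetric covariant derivative. Its trace gives $\dv W=d\tr W$,
which is \eqref{eq:div}. Commuting derivatives once more gives Simons'
identity $\Delta W=\nabla^2\tr W+nW-(\tr W)g$, which is \eqref{eq:simons}.
Finally, $\frac12\nabla^2q(e,e)=|Ae|^2+(\nabla_eA)(e,\nabla v)$, and
$(\nabla_eW)(e,\nabla v)=(\nabla_{\nabla v}W)(e,e)$ yields
\eqref{eq:hessq}.

Now let $z$ be a positive, hence smooth, solution of
\begin{equation}\label{eq:z}
-\Delta z=\lambda z^p\quad\text{in }\Omega,\qquad\lambda>0.
\end{equation}
For $\beta>-1$ define
\[
v=\int_z^1t^{-\beta-1}\,dt,\qquad s=z^{-\beta}=1+\beta v,\qquad
Q_\beta[z]=(1+\beta)\,dz\otimes dz-z\nabla^2z.
\]
In particular, $v=-\log z$ when $\beta=0$. The chain rule gives
\begin{equation}\label{eq:v}
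A=z^{-\beta-2}Q_\beta[z],\qquad
s^2F=(1+\beta)sq+h,\qquad\text{where }h=\lambda z^{p-1-3\beta}.
\end{equation}
We call $(p,\beta)$ \emph{admissible} if
\[
-1<\beta\le\frac1{2n-3}\qquad\text{and}\qquad p-1\in\{3\beta,\,2\beta\}.
\]
For such a pair, $h=\lambda$ or $h=\lambda s$. The pairs $(p,(p-1)/3)$
with $1\le p\le P$ are admissible. The alternative $p-1=2\beta$ is
included for the sake of torsion.

\subsection{A conformal test field}

\begin{lemma}\label{lem:strict}
Let $z>0$ solve \eqref{eq:z} and let $(p,\beta)$ be admissible. If
$Q_\beta[z]\ge0$ in $\Omega$, then $Q_\beta[z]>0$ in $\Omega$.
\end{lemma}

\begin{proof}
Suppose that $A\ge0$ in $\Omega$ and that $Ae=0$ for a unit vector $e$ at
a point $x_0$. Primes will denote derivatives at $x_0$ along the geodesic
with velocity $e$. Put $\tau=s'/s=\beta v'/s$ and
\[
b=e-\tau x_0\in\R^{n+1},\qquad V(x)=b-(b\cdot x)x,\qquad\psi=A(V,V).
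\]
Since $\nabla_\xi V=-(b\cdot x)\xi$, we have $V=e$ and
$\nabla_\xi V=\tau\xi$ at $x_0$. The function $\psi$ is nonnegative and
vanishes at $x_0$, so $d\psi=0$ and $\Delta\psi\ge0$ there.

As $Ae=0$, the equation $d\psi=0$ reads $(\nabla_\xi A)(e,e)=0$ for all
$\xi$. Using \eqref{eq:hessq}, we obtain
\begin{equation}\label{eq:null}
s''=\beta A(e,e)=0,\qquad h''=0,\qquad q'=2A(e,\nabla v)=0,\qquad
q''=2(q-v'^2).
\end{equation}
In the expansion of $\Delta\psi$ at $x_0$, the term $2A(\Delta V,V)$
vanishes. By \eqref{eq:div} and \eqref{eq:simons}, what remains is
\begin{align*}
\Delta\psi&=(\Delta A)(e,e)+4\tau(\dv A)(e)+2\tau^2F\\
&=\bigl(F''+4\tau F'+2\tau^2F\bigr)-2F+4(n-1)\tau v'.
\end{align*}
Because $s'=\tau s$ and $s''=0$, the expression in parentheses equals
$(s^2F)''/s^2$. From \eqref{eq:v} and \eqref{eq:null},
\[
(s^2F)''=2(1+\beta)s(q-v'^2)=2s^2F-2h-2(1+\beta)sv'^2.
\]
Therefore
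\[
s^2\Delta\psi=-2\bigl[1-(2n-3)\beta\bigr]sv'^2-2h<0,
\]
a contradiction.
\end{proof}

\subsection{Connected families of solutions}

\begin{proposition}\label{prop:propagate}
Let $\mathscr F\subset\R\times C^2(\overline\Omega)$ be connected. Assume
that, for each $(\beta,z)\in\mathscr F$, the function $z$ vanishes on
$\partial\Omega$ and is a positive solution of \eqref{eq:z} for some
$\lambda>0$ and some $p$ with $(p,\beta)$ admissible. If $Q_\beta[z]\ge0$
in $\Omega$ for one element of $\mathscr F$, then $Q_\beta[z]>0$ in
$\Omega$ for all of them.
\end{proposition}

\begin{proof}
The subset $\mathscr G\subset\mathscr F$ on which $Q_\beta[z]\ge0$ is
nonempty and closed, and the inequality is strict on $\mathscr G$ by
Lemma~\ref{lem:strict}. If $\mathscr G$ were not open, there would be
$(\beta_j,z_j)\to(\beta,z)\in\mathscr G$ and unit vectors $\xi_j$ at
points $x_j\in\Omega$ such that
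\[
(1+\beta_j)\,dz_j(\xi_j)^2<z_j(x_j)\,\nabla^2z_j(\xi_j,\xi_j).
\]
In particular, $\nabla^2z_j(\xi_j,\xi_j)>0$. Along a subsequence
$(x_j,\xi_j)\to(x,\xi)$, and in the limit
\begin{equation}\label{eq:limit}
Q_\beta[z](\xi,\xi)\le0,\qquad\nabla^2z(\xi,\xi)\ge0.
\end{equation}
The first inequality forces $x\in\partial\Omega$, and then $dz(\xi)=0$.
By Hopf's lemma $\partial_\nu z<0$. Hence $\xi$ is tangent to
$\partial\Omega$ and
$\nabla^2z(\xi,\xi)=\partial_\nu z\,\II(\xi,\xi)<0$, contrary to
\eqref{eq:limit}. Thus $\mathscr G=\mathscr F$.
\end{proof}

\section{Global convexity for the Lane--Emden equation}
\label{sec:LE}

\subsection{The normalized problem}

Let $\lambda_1<\lambda_2$ be the first two Dirichlet eigenvalues of
$\Omega$, and let $\phi>0$ be the first eigenfunction with $\int\phi^2=1$.
The theorem of Lee and Wang \cite{LeeWang}, reproved in
Proposition~\ref{prop:linear}, states that $\log\phi$ is concave:
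\begin{equation}\label{eq:logconcave}
Q_0[\phi]\ge0\qquad\text{in }\Omega.
\end{equation}

Consider the affine hyperplane $Y=\{z\in X:\int z\phi=1\}$. Let
$\mathscr Z$ be the set of $(p,z)\in[1,P]\times Y$ such that $z$ is a
positive solution of \eqref{eq:z} for some $\lambda>0$. Testing against
$\phi$ shows that
\begin{equation}\label{eq:lambda}
\lambda=\lambda(p,z):=\frac{\lambda_1}{\int|z|^p\phi}.
\end{equation}
H\"older's inequality gives $\int|z|^p\phi\ge(\int\phi)^{1-p}$ on $Y$, so
$\lambda$ is bounded and continuous on all of $[1,P]\times Y$. The only
point of $\mathscr Z$ with $p=1$ is $(1,\phi)$. The rescaling
\begin{equation}\label{eq:homeo}
\mathscr Z\setminus\{(1,\phi)\}\longrightarrow\mathscr S,\qquad
(p,z)\longmapsto\bigl(p,\lambda^{1/(p-1)}z\bigr),
\end{equation}
is a homeomorphism, with inverse $(p,u)\mapsto(p,u/\int u\phi)$.

With $G$ the Dirichlet inverse of $-\Delta$, define
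\[
T(p,z)=\lambda(p,z)\,G(|z|^p).
\]
Since $G\phi=\phi/\lambda_1$, this maps $[1,P]\times Y$ into $Y$. It is
continuous, it sends bounded sets to bounded subsets of
$C^1(\overline\Omega)$, and its values are positive in $\Omega$. If
$z=T(p,z)$, then $z^p$ is Lipschitz, so Schauder theory bounds $z$ in
$C^{2,1/2}(\overline\Omega)$ in terms of $\|z\|_\infty$. It follows that
$\mathscr Z=\{(p,z):z=T(p,z)\}$.

\subsection{A priori bounds}

We first note the supporting hemisphere property
\begin{equation}\label{eq:support}
x\cdot\nu(y)<0\qquad\text{for }y\in\partial\Omega,\quad
x\in\overline\Omega\setminus\{y\}.
\end{equation}
Since $\II>0$, a geodesic issuing from $y$ in a direction $\xi$ with
$\xi\cdot\nu(y)\ge0$ leaves $\overline\Omega$ at once. This proves
\eqref{eq:support} for $x\ne-y$. If $-y$ belonged to $\overline\Omega$,
convexity would make $\overline\Omega$ a hemisphere, for which $\II=0$.
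Adding \eqref{eq:support} for two boundary points places $\overline\Omega$
in an open hemisphere. Its interior $\Omega$ is therefore convex as well.

The next lemma is the moving plane method \cite{GNN}, in the form given by
Berestycki and Nirenberg \cite{BN}; see \cite{KP} for its use on spheres.

\begin{lemma}\label{lem:reflect}
There is $\delta=\delta(\Omega)>0$ such that, for every
$(p,z)\in\mathscr Z$, the maximum points of $z$ have distance at least
$\delta$ from $\partial\Omega$.
\end{lemma}

\begin{proof}
For $y\in\partial\Omega$ and $t\ge0$, set
\[
e_t=y\sin t+\nu(y)\cos t,\qquad\sigma_tx=x-2(x\cdot e_t)e_t,\qquad
\Sigma_t=\{x\in\Omega:x\cdot e_t>0\}.
\]
By \eqref{eq:support} and compactness, $\Sigma_0$ is empty and $\Sigma_t$
shrinks to $y$ as $t\downarrow0$, uniformly in $y$. Let
$x\in\overline\Omega$ satisfy $x\cdot e_t>0$, with $t$ small. The arc from
$x$ to $\sigma_tx$ lies near $y$, and its direction is close to $-\nu(y)$.
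The signed distance to $\partial\Omega$, taken negative inside, thus
decreases strictly along it. Hence there is $\delta\in(0,\pi/2)$,
independent of $y$, such that $\sigma_tx\in\Omega$ for all such $x$ and
all $t\le\delta$.

For $0\le t\le\delta$, the function $w_t=z\circ\sigma_t-z$ is nonnegative
on $\partial\Sigma_t$, and
\[
-\Delta w_t=c_tw_t\quad\text{in }\Sigma_t,\qquad
0\le c_t\le L:=p\lambda\|z\|_\infty^{p-1}.
\]
Let $N_t=\{x\in\Sigma_t:w_t(x)<0\}$. Testing with the negative part of
$w_t$, and using H\"older's inequality and the embedding
$H^1_0(\Omega)\subset L^{2n/(n-1)}$, we find
\[
\int_{N_t}|\nabla w_t|^2\le L\int_{N_t}w_t^2
\le C_\Omega L\,|N_t|^{1/n}\int_{N_t}|\nabla w_t|^2.
\]
So $N_t$ is empty as soon as $|N_t|<(C_\Omega L)^{-n}$.

The set $I=\{t\in[0,\delta]:N_t=\emptyset\}$ is closed and contains $0$.
If $0<t\in I$, then $w_t$ is nonnegative and superharmonic in the convex
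set $\Sigma_t$, and $w_t(y)>0$. Hence $w_t>0$ in $\Sigma_t$. For any
$t\in I$, each point of $\Omega$ off the great sphere $\{x\cdot e_t=0\}$
therefore lies outside $N_{t'}$ for $t'$ near $t$. By dominated
convergence $|N_{t'}|\to0$ as $t'\to t$, so $I$ is open. We conclude that
$\delta\in I$ and $w_\delta>0$ in $\Sigma_\delta$.

Finally, a point of $\Omega$ at distance $d<\delta$ from the boundary has
the form $x=y\cos d-\nu(y)\sin d$ with $y\in\partial\Omega$. Then
$x\cdot e_\delta=\sin(\delta-d)>0$, and so $z(x)<z(\sigma_\delta x)$.
\end{proof}

\begin{proposition}\label{prop:compact}
The set $\mathscr Z$ is compact in $[1,P]\times C^2(\overline\Omega)$. In
particular, the topologies of $X$ and $C^2(\overline\Omega)$ agree on it.
\end{proposition}

\begin{proof}
Let $(p,z)\in\mathscr Z$, $f=\lambda z^p$ and $M=\max z=z(x_0)$. Let $B$
be the ball of radius $\delta/2$ about $x_0$. Below, $C$ depends only on
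$\Omega$. By Lemma~\ref{lem:reflect}, $\phi\ge1/C$ on $B$. Since
$\int z\phi=1$ and $\int f\phi=\lambda_1$, it follows that
\[
\|z\|_{L^1(B)}+\|f\|_{L^1(B)}\le C.
\]
For $m=3n/5>n/2$ we have the standard interior estimate
\[
z(x_0)\le C\bigl(\|z\|_{L^1(B)}+\|f\|_{L^m(B)}\bigr).
\]
(Apply Green's formula on the balls of radius $r\in(\delta/4,\delta/2)$
about $x_0$, whose Green functions are bounded in $L^{m/(m-1)}$, and
average over $r$.) As $\lambda$ is bounded,
\[
M\le C+C\|f\|_\infty^{1-1/m}\|f\|_{L^1(B)}^{1/m}\le C+CM^{p(1-1/m)},
\qquad p\Bigl(1-\frac1m\Bigr)\le\frac{6n-10}{6n-9}<1.
\]
Hence $M\le C$, and $\mathscr Z$ is bounded in
$[1,P]\times C^{2,1/2}(\overline\Omega)$. It is closed because $T$ is
continuous.
\end{proof}

\subsection{Uniqueness and nondegeneracy near $p=1$}

\begin{proposition}\label{prop:unique}
There is $\varepsilon_\Omega\in(0,P-1)$ such that, for
$1<p<1+\varepsilon_\Omega$, problem \eqref{eq:LE} has at most one
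solution, and any solution is nondegenerate.
\end{proposition}

\begin{proof}
Under \eqref{eq:homeo} we have
$p\|u\|_\infty^{p-1}=p\lambda\|z\|_\infty^{p-1}$. The right side is
continuous on the compact set $\mathscr Z$, and it equals $\lambda_1$ at
the only point with $p=1$. We can thus choose $\varepsilon_\Omega$ so that
$p\|u\|_\infty^{p-1}<\lambda_2$ for every solution with
$p<1+\varepsilon_\Omega$.

Let $w$ be either the difference $u-\tilde u$ of two solutions or an
element of the kernel of $-\Delta-pu^{p-1}$. In both cases $-\Delta w=cw$
with $\|c\|_\infty<\lambda_2$. If $w$ changed sign, its positive and
negative parts would span a plane in $H_0^1(\Omega)$ on which the Rayleigh
quotient is below $\lambda_2$, contradicting the min--max principle. So
$w$ has one sign. Green's identity gives, respectively,
\[
\int u\tilde u\,(u^{p-1}-\tilde u^{p-1})=0
\qquad\text{or}\qquad(p-1)\int u^pw=0,
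\]
and therefore $w=0$.
\end{proof}

\subsection{Continuation and strict convexity}

We use the Leray--Schauder theorem \cite{LS}, \cite[Theorem~1]{Maw} in the
following form. \emph{Let $Y$ be a closed affine subspace of a Banach
space. Let $T:[0,P]\times Y\to Y$ be continuous and send bounded sets to
relatively compact sets. If $T(0,\cdot)$ is constant and
$\{(t,z):z=T(t,z)\}$ is bounded, then this set has a connected subset
meeting both $t=0$ and $t=P$.}

\begin{proposition}\label{prop:continuum}
The connected component $\mathscr C$ of $\mathscr Z$ containing $(1,\phi)$
projects onto $[1,P]$.
\end{proposition}

\begin{proof}
Extend $T$ by setting $T(t,z)=t\,T(1,z)+(1-t)\phi$ for $0\le t\le1$. A
fixed point with $t\le1$ is positive, so $\lambda(1,z)=\lambda_1$ and
$z-\phi=t\lambda_1G(z-\phi)$. Since $z-\phi$ is orthogonal to $\phi$ and
$t\lambda_1<\lambda_2$, we get $z=\phi$. The fixed point set is thus
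$([0,1]\times\{\phi\})\cup\mathscr Z$, which is bounded by
Proposition~\ref{prop:compact}. It has a connected subset meeting $t=0$
and $t=P$. The map $(t,z)\mapsto(\max\{t,1\},z)$ carries this subset to a
connected subset of $\mathscr Z$ which contains $(1,\phi)$ and reaches
$p=P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\{((p-1)/3,z):(p,z)\in\mathscr C\}$ is connected in
$\R\times C^2(\overline\Omega)$ and contains $(0,\phi)$. By
\eqref{eq:logconcave} and Proposition~\ref{prop:propagate},
$Q_{(p-1)/3}[z]>0$ in $\Omega$ for all $(p,z)\in\mathscr C$. We identify
$\mathscr S$ with $\mathscr Z\setminus\{(1,\phi)\}$ through
\eqref{eq:homeo}, and put $\mathscr C^*=\mathscr C\setminus\{(1,\phi)\}$.
By \eqref{eq:v}, the inequality in \eqref{eq:mainconv} holds on
$\mathscr C^*$.

(i) For $1<p<1+\varepsilon_\Omega$, Propositions~\ref{prop:unique} and
\ref{prop:continuum} give exactly one solution $u_p$. It is nondegenerate,
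and $(p,u_p)\in\mathscr C^*$. Over each compact interval of exponents the
graph of $p\mapsto u_p$ is compact, so this map is continuous and $\Gamma$
is connected.

(ii) We claim that $\mathscr K=\mathscr C^*$. Since $\mathscr K$ is
connected and meets $\mathscr C$, it is contained in $\mathscr C^*$.
Conversely, suppose that $\mathscr C^*$ is split into two disjoint
relatively closed sets. One of them contains $\Gamma$. The other then lies
in $\{p\ge1+\varepsilon_\Omega\}$, so it is open and closed in
$\mathscr C$ and must be empty. Thus $\mathscr C^*$ is connected, and the
claim follows. Since $\mathscr C$ is compact and projects onto $[1,P]$,
all the assertions of (ii) hold.

(iii) Let $(p,u)\in\mathscr K$ and $\beta=(p-1)/3$. The function
$u^{-\beta}$ is strictly convex along geodesics in the convex set
$\Omega$, and it has the same critical points as $u$. Hence the maximum
point of $u$ is its only critical point. Likewise, the interior of an arc
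joining two points of $\{u\ge t\}$, $t>0$, lies in $\{u>t\}$. Finally,
$Q_\beta[u]>0$ shows that $\nabla^2u$ is negative definite on the kernel
of $du$. So the maximum is nondegenerate, and for $0<t<\max u$ the
boundary of $\{u>t\}$ is smooth, with second fundamental form
$-\nabla^2u/|\nabla u|>0$.
\end{proof}

\section{Torsion and the first eigenfunction}
\label{sec:torsion}

We treat the two linear problems together, by the classical continuity
method \cite{CF,LeeWang} and with the deformation chosen in \cite{LW}.
From Section~\ref{sec:LE} we use only the fact that $\overline\Omega$ lies
in an open hemisphere.

\begin{proposition}\label{prop:linear}
Let $z$ be the torsion function of $\Omega$ and $(p,\beta)=(0,-1/2)$, or
let $z$ be the positive first eigenfunction and $(p,\beta)=(1,0)$. Then
$Q_\beta[z]>0$ in $\Omega$.
\end{proposition}

\begin{proof}
Both pairs are admissible, with $\beta\le0$ and $h=\lambda s$. Suppose
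first that $\Omega$ is a ball of radius less than $\pi/2$. Then $z$ is
radial, and $(\sin^{n-1}r\,z_r)_r<0$ gives $v_r>0$ for $r>0$. The
eigenvalues of $A$ are $v_r\cot r>0$ and $v_{rr}$, and $A=(F/n)g>0$ at the
center. By \eqref{eq:v},
\[
v_{rr}+(n-1)v_r\cot r=F=\frac{(1+\beta)v_r^2+\lambda}{s}.
\]
At a first zero of $v_{rr}$ we would have $v_{rrr}\le0$. Differentiating
the equation there gives instead
$v_{rrr}=(n-1)v_r/\sin^2r-\beta v_rF/s>0$. Hence $A>0$.

In general, project an open hemisphere containing $\overline\Omega$
centrally onto $\R^n$. Great circles become lines, so convexity and the
positivity of $\II$ are preserved in both directions. Let $D$ be the image
of $\Omega$, and let $D_0$ be the unit ball about the origin. If $r_i$ are
the principal radii of $\partial D$, those of the Minkowski sum
$(1-t)D_0+tD$ are $1-t+tr_i>0$. The preimages $\Omega_t$, $0\le t\le1$,
thus form a smooth family of uniformly geodesically convex domains joining
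a ball of radius $\pi/4$ to $\Omega$.

Let $z_t$ be the corresponding solutions, with maximum one in the
eigenfunction case. Pull them back to a fixed domain by a smooth family of
diffeomorphisms. They are bounded in $C^{2,1/2}$ by Schauder estimates,
and so, by uniqueness, they depend continuously on $t$ in $C^2$ up to the
boundary. The set of $t$ for which $Q_\beta[z_t]\ge0$ in $\Omega_t$ is
therefore closed, it contains $0$, and the inequality is strict on it by
Lemma~\ref{lem:strict}. It is also open. Otherwise, as in the proof of
Proposition~\ref{prop:propagate}, a sequence of violating unit vectors
would give \eqref{eq:limit} for some $z_t$ with $Q_\beta[z_t]>0$, which we
have seen to be impossible. Hence this set contains $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
We claim that $Q_{-1/2}[u]\ge c\,u\,g$ for some $c>0$. If not, there are
unit vectors $\xi_j$ at points $x_j\in\Omega$ with
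$Q_{-1/2}[u](\xi_j,\xi_j)\le u(x_j)/j$, and hence
$\nabla^2u(\xi_j,\xi_j)\ge-1/j$. A limit point satisfies \eqref{eq:limit},
which is impossible because $Q_{-1/2}[u]>0$ in $\Omega$. Consequently
\[
\nabla^2\sqrt u=-\tfrac12u^{-3/2}Q_{-1/2}[u]
\le-\frac{c}{2\sqrt{\max u}}\,g.\qedhere
\]
\end{proof}

\end{document}
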